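\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[unicode]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\nm}[1]{\lVert #1\rVert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}
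\numberwithin{equation}{section}

\begin{document}

\title{Spin(7)-instantons on Joyce's first examples\\ from non-rigid and obstructed gluing data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a gluing theorem for $Spin(7)$-instantons on Joyce's resolutions of the orbifolds $T^8/\Gamma$, for any compact structure group. It extends the theorem of Galdeano, Platt, Tanaka and Wang. The flat connection on the orbifold may now have monodromy around intersecting singular strata and may be obstructed, and neither it nor the anti-self-dual instantons glued to it need be rigid. Non-degenerate gluing data can be deformed to an instanton if and only if they satisfy an explicit balancing condition. As an application, we show that the earlier gluing theorem is false without its unobstructedness hypothesis, but that the obstruction can always be cancelled by finitely many additional bubbles.
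\end{abstract}

\tableofcontents

\section{Introduction}

A $Spin(7)$-instanton is a connection over an eight-manifold with holonomy in $Spin(7)$ whose curvature lies in $\mathfrak{spin}(7)\subset\Lambda^2$. Donaldson--Thomas \cite{DT} and Donaldson--Segal \cite{DS} proposed to study these connections in analogy with anti-self-dual (ASD) instantons in dimension four. On compact manifolds with full holonomy the main source of examples is gluing, and the main difficulty in gluing is the cokernel of the linearised operator. This article is about what can be glued on the first compact examples, and about what happens when that cokernel does not vanish.

\paragraph{Joyce's manifolds.}
In \cite{J96}, Joyce resolved flat orbifolds $T^8/\Gamma$ whose singular set is a union of four-dimensional strata, which may cross at points. He obtained families of compact $Spin(7)$-manifolds $M_t$. Near a stratum $M_t$ looks like $\R^4\times X$, and near a crossing it looks like $X\times X$, where $X$ is an Eguchi--Hanson space of size $t$. In what we call the \emph{main example}, $\Gamma\cong\Z_2^4$. There are then eight strata that take part in crossings and four that do not.

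\paragraph{Earlier constructions.}
Lewis \cite{Lew} glued instantons on $\R^4$ along Cayley K3 surfaces in the main example. Walpuski \cite{W17} proved a general theorem of this kind for smooth Cayley submanifolds and unobstructed backgrounds; see also Brendle \cite{Bre}. Tanaka \cite{Tan} treated Joyce's second construction.

The closest result to ours is due to Galdeano, Platt, Tanaka and Wang \cite[Theorems 1.1 and 6.5]{GPTW}, who built on Walpuski's work in the $G_2$ case \cite{W13}. On the main example they glue a flat orbifold connection $\theta$ to ASD instantons on $X$, under these hypotheses:
\begin{itemize}
\item[(a)] $\theta$ has trivial monodromy near the eight strata that cross;
\item[(b)] the ASD instantons along the other four strata are infinitesimally rigid;
\item[(c)] $\theta$ is infinitesimally rigid;
\item[(d)] $\theta$ is unobstructed.
\end{itemize}
Taken together, these are very restrictive: they force the data to be abelian (Remark \ref{rem:abelian}). For $G_2$-orbifolds with disjoint strata, Platt \cite{P22} has allowed non-rigid ASD instantons, and Gutwein \cite{Gut} has used a finite symmetry to avoid obstructions.

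\paragraph{Our results.}
Let $G$ be a compact Lie group. Our \emph{gluing data} (Definition \ref{def:data}) consist of a flat $G$-connection $\theta$ and a framed ASD instanton, or \emph{bubble}, transverse to each stratum. Bubbles on $\R^4$ along further flat Cayley suborbifolds are allowed too. The bubbles must match the monodromy of $\theta$, and two bubbles that cross must have commuting structure groups. The data determine a bundle $E_t\to M_t$ and an approximate instanton $A_t$.

The leading term of a bubble at infinity is an element of $\Lambda^2_+\otimes\g$. Adding these terms over the strata and projecting to the obstruction space of $\theta$ gives the \emph{balancing vector} $\m\in\cH^2_\theta$. We call the data \emph{non-degenerate} if certain explicit finite-dimensional spaces, attached to the strata and to the crossings, vanish, and if deforming the bubbles moves $\m$ in every direction (Definition \ref{def:nondeg}).

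\begin{theorem}\label{thm:main}
Let $M_t$ be any of the families of compact $Spin(7)$-manifolds of \cite{J96}, and fix gluing data with a compact structure group. There is $c>0$ such that the following hold for all small $t$.
\begin{enumerate}
\item If the data are non-degenerate and $\m=0$, then $E_t$ carries a smooth unobstructed $Spin(7)$-instanton $\tilde A_t$ with $\nm{\tilde A_t-A_t}_{L^2}\le ct^{9/8}$.
\item If $\m\neq0$, then every $Spin(7)$-instanton $\tilde A$ on $E_t$ satisfies $\nm{\tilde A-A_t}_{L^2}\ge t/c$.
\end{enumerate}
\end{theorem}

Changing a bubble moves $A_t$ by an amount of order $t$ in $L^2$. So the theorem says that non-degenerate data are realised by instantons, to within $o(t)$, exactly when they are balanced. For rigid bubbles the conditions at the strata and at the crossings hold automatically, which gives the following special case.

\begin{corollary}\label{cor:rigid}
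Let $\theta$ be any unobstructed flat connection on one of the orbifolds of \cite{J96}. Suppose that an infinitesimally rigid bubble is given along every stratum, satisfying the equivariance condition of Definition \ref{def:data}. Then for small $t$ there is an unobstructed $Spin(7)$-instanton $A_t+a_t$ with $\nm{a_t}_{C^0}\le ct^{1/10}$.
\end{corollary}

The corollary removes (a) and (c), and it already contains \cite[Theorem 1.1]{GPTW}. Theorem \ref{thm:main} weakens (b) and (d) as well. The next result decides whether (d) can simply be omitted. In it, $w$ is comparable to $t$ plus the distance to the singular set.

\begin{theorem}\label{thm:obstructed}
Consider the main example, and gluing data as in \cite{GPTW} which satisfy {\rm(a)}, {\rm(b)} and {\rm(c)}.
\begin{enumerate}
\item Any such data become non-degenerate and balanced after finitely many bubbles on $\R^4$ are added along Cayley suborbifolds $T^4/\{\pm1\}$. Hence, away from these and from the singular set, $\theta$ is a limit of unobstructed $Spin(7)$-instantons on $M_t$. They can be taken irreducible if $G$ is semisimple.
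\item The extra bubbles cannot be dispensed with. For the standard choice of Eguchi--Hanson resolutions, and for a generic choice, there are such data with $G=SO(3)$ and $\theta$ irreducible which have the following property. For every $\kappa>0$ and all small $t$, there is no $Spin(7)$-instanton $A_t+a$ with $w|a|+w^2|\nabla a|\le t^\kappa$.
\end{enumerate}
\end{theorem}

The solutions in \cite[Theorem 6.5]{GPTW} satisfy the last inequality for every $\kappa<3/10$, so that theorem fails without (d). The idea of cancelling obstructions by extra bubbles is that of Taubes \cite{Tau} in dimension four, and $\m$ is an analogue of the leading term of the obstruction maps in \cite{Tau,Don}.

Two questions are left open. We do not decide whether balanced but degenerate data can be glued. Also, our non-existence statements concern instantons near $A_t$, and not all instantons on $E_t$.

\paragraph{The method.}
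For a non-rigid bubble the weighted H\"older estimates of \cite{W13,GPTW} fail, because the model operator has a kernel. We use instead a feature of dimension eight. A negative spinor on a product of hyperk\"ahler four-manifolds is a sum of two terms, each of which is a positive spinor on one of the factors, and on that factor the Weitzenb\"ock formula has no curvature term. This gives a decay estimate that holds for all bubbles, at all scales and across the crossings (Proposition \ref{prop:decay}). As a result, passing from $L^2$ to $C^0$ costs little more than $t^{-2}$, in place of $t^{-4}$. The same estimate shows that Joyce's torsion-free structure is within $O(t^{17/8})$ of the glued one in $C^0$, where \cite{J96} has $O(t^{1/2})$. Platt \cite{P20} obtained an improvement of this kind for $G_2$-structures by a different method. Another approach to Dirac operators on orbifold resolutions is due to Majewski \cite{Maj}.

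\paragraph{Structure of the paper.}
Section \ref{sec:joyce} collects what we need about $M_t$, and Section \ref{sec:data} defines the gluing data and their invariants. The approximate solutions are built in Section \ref{sec:approx}. Section \ref{sec:models} contains the estimates on the local models. Theorem \ref{thm:main} and Corollary \ref{cor:rigid} are proved in Section \ref{sec:deform}. Section \ref{sec:examples} proves Theorem \ref{thm:obstructed} and gives further examples. The four-dimensional input is in Appendix \ref{app}.

\section{Joyce's first compact Spin(7)-manifolds}\label{sec:joyce}

\subsection{Spin(7)-structures}

We refer to \cite[Chapter 10]{J00} and \cite[Section 2]{W17} for the following facts. The group $Spin(7)$ is the stabiliser of the four-form
\begin{align*}
\Omega_0={}&dx_{1234}+dx_{5678}+(dx_{12}+dx_{34})\wedge(dx_{56}+dx_{78})\\
&+(dx_{13}-dx_{24})\wedge(dx_{57}-dx_{68})-(dx_{14}+dx_{23})\wedge(dx_{58}+dx_{67}).
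\end{align*}
A $Spin(7)$-structure is a four-form $\Omega$ that is pointwise equivalent to $\Omega_0$. It determines a metric and a splitting $\Lambda^2=\Lambda^2_7\oplus\Lambda^2_{21}$, and it is torsion-free if $d\Omega=0$. Let $\Theta$ be Joyce's smooth projection from nearby four-forms to $Spin(7)$-structures. If $\eta$ is anti-self-dual for $\Omega$, then $\Theta(\Omega+\eta)-\Omega-\eta$ vanishes to second order in $\eta$.

A product $Y=Y_1\times Y_2$ of hyperk\"ahler four-manifolds, with self-dual triples $(\omega_i)$ and $(\mu_i)$, has the torsion-free structure
\begin{equation}\label{eq:product}
\Omega_Y=\tfrac16\sum_i(\omega_i^2+\mu_i^2)-\sum_i\omega_i\wedge\mu_i .
\end{equation}
The ASD two-forms of either factor lie in $\Lambda^2_{21}$. The bundle $\Lambda^2_7$ is spanned by the forms $\omega_i-\mu_i$ and a rank four subbundle of $T^*Y_1\otimes T^*Y_2$, whose elements we call \emph{mixed}. If $P\subset\R^8$ is an affine Cayley plane with normal space $N_P$, then $\Omega_0$ has the form \eqref{eq:product} on $P\times N_P$.

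\subsection{The orbifolds and their resolutions}

Let $T^8=\R^8/\Lambda$, let $\Gamma$ be a finite group of automorphisms of $(T^8,\Omega_0)$, and let $\Pi$ be the group of all their lifts to $\R^8$. For a Cayley plane $P$, write $\Pi_P$ for its stabiliser, $r_P$ for the distance to $P$, and $j_P$ for the reflection in $P$. Put $K_P=\Pi\cap\{1,j_P\}$, and call $P$ \emph{singular} if $K_P\ne1$.

\begin{definition}
An \emph{arrangement} is a locally finite $\Pi$-invariant set $\cP$ of affine Cayley planes with two properties.
\begin{itemize}
\item[(i)] Two distinct planes are either disjoint or orthogonal. In the second case their common point is called a \emph{crossing}.
\item[(ii)] The stabiliser in $\Pi$ of any point $x$ is generated by the groups $K_P$ with $x\in P\in\cP$.
\end{itemize}
\end{definition}

The singularities in \cite{J96} are locally $\R^4\times(\R^4/\{\pm1\})$ or $(\R^4/\{\pm1\})^2$, so their singular planes form an arrangement. We fix one of these orbifolds and an arrangement $\cP$, which may contain non-singular planes too. Let $Z\subset T^8/\Gamma$ be the image of all the planes.

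For singular $P$, let $X_P\to N_P/K_P$ be the Eguchi--Hanson space used in the resolution. These spaces are chosen $\Pi$-equivariantly. For non-singular $P$ put $X_P=N_P$. Let $X_{P,t}$ be $X_P$ with its lengths, and its map to $N_P/K_P$, scaled by $t$. The manifold $M_t$ is obtained by replacing each normal slice $N_P/K_P$ with $X_{P,t}$; near a crossing this is done in both factors.

Fix $\zeta\in(0,1)$ such that disjoint planes of $\cP$ are more than $4\zeta$ apart. Fix a cut-off function $\chi:[0,\infty)\to[0,1]$ that equals $1$ on $[0,\zeta/4]$ and $0$ on $[\zeta/2,\infty)$. We use the functions
\[
\chi_P=\chi(r_P),\qquad \psi=\prod_P\bigl(1-\chi(r_P/t)\bigr),\qquad w=t+\min\{\zeta,\min_P r_P\}.
\]
Use $\chi_P$ to interpolate between the triple of $X_{P,t}$ and the flat triple, insert the result in \eqref{eq:product}, and apply $\Theta$. This defines a $Spin(7)$-structure $\bar\Omega_t$ on $M_t$. The two triples differ by $O(t^4)$, with all derivatives, where the interpolation takes place.

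\begin{convention}
Norms, adjoints and the projection $\pi_7$ onto $\Lambda^2_7$ refer to $\bar\Omega_t$, unless we work on a model space. The parameter $t$ is small, and $c$ denotes positive constants independent of $t$. A norm without subscript is an $L^2$-norm.
\end{convention}

\begin{theorem}[Joyce]\label{thm:joyce}
There are a $Spin(7)$-structure $\Omega_t$ on $M_t$ and a smooth four-form $\eta_t$, anti-self-dual for $\Omega_t$, such that $\tilde\Omega_t=\Theta(\Omega_t+\eta_t)$ is torsion-free and
\begin{gather}
|\Omega_t-\bar\Omega_t|+t|\nabla(\Omega_t-\bar\Omega_t)|\le ct^4,\label{eq:J1}\\
\nm{\eta_t}_{L^2}\le ct^{13/3},\qquad \nm{\eta_t}_{C^0}\le ct^{1/3}.\label{eq:J2}
\end{gather}
\end{theorem}

Here \eqref{eq:J1} follows from the comparison of $\Omega_t$ with the local product structures in \cite[Section 4.2]{J96}; see also the proof of \cite[Proposition 2.4]{GPTW}. The bounds \eqref{eq:J2} come from the iteration that produces $\eta_t$; see \cite[proof of Theorem A]{J96} and \cite[Theorem 13.6.1, Proposition 13.7.1]{J00}. We have taken the weaker exponents of \cite{J00}. Instantons on $M_t$ are always understood with respect to $\tilde\Omega_t$, whose projection we denote by $\tilde\pi_7$.

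\paragraph{The main example.}
Let $\Lambda=\Z^8$, with generators $\tau_1,\dots,\tau_8$, and let $\Pi$ be generated by $\Lambda$ and
\begin{align*}
\alpha(x)&=(-x_1,-x_2,-x_3,-x_4,x_5,x_6,x_7,x_8),\\
\beta(x)&=(x_1,x_2,x_3,x_4,-x_5,-x_6,-x_7,-x_8),\\
\gamma(x)&=(\tfrac12-x_1,\tfrac12-x_2,x_3,x_4,\tfrac12-x_5,\tfrac12-x_6,x_7,x_8),\\
\delta(x)&=(-x_1,x_2,\tfrac12-x_3,x_4,\tfrac12-x_5,x_6,\tfrac12-x_7,x_8).
\end{align*}
We call $P$ an $\alpha$-plane if $j_P\in\alpha\Lambda$, and similarly for $\beta,\gamma,\delta$. These are all the singular planes, and they form $4$, $4$, $2$ and $2$ orbits respectively \cite[Section 2.2]{GPTW}. The only crossings are between $\alpha$-planes and $\beta$-planes. Put
\[
\Pi'=\langle\beta,\tau_5,\tau_6,\tau_7,\tau_8\rangle .
\]
For an $\alpha$-plane we have $\Pi_P=K_P\times\Pi'$. For a $\gamma$- or $\delta$-plane, $\Pi_P$ is the product of $K_P$ and the lattice translations along $P$. In every case $\Pi_P$ acts on $N_P$ through $\pm1$.

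The subspace of $\Lambda^2_7$ fixed by $\beta$ restricts isomorphically onto the self-dual forms in $x_1,\dots,x_4$, and $\alpha$ acts trivially on it. It has a basis $e_1,e_2,e_3$, with $e_1=dx_{12}+dx_{34}+dx_{56}+dx_{78}$, on which $(\gamma,\delta)$ act by the signs
\begin{equation}\label{eq:signs}
(+,-),\qquad(-,+),\qquad(-,-).
\end{equation}

\section{Spin(7)-instantons and gluing data}\label{sec:data}

\subsection{Local deformation}

Fix an invariant inner product on $\g$. The symbol $\Ad E$ always denotes the associated bundle with fibre $\g$, even if the structure group of $E$ is a subgroup of $G$. For a connection $A$ put
\[
L_A=(d_A^*,\,2\pi_7d_A):\Omega^1(\Ad E)\to(\Omega^0\oplus\Omega^2_7)(\Ad E).
\]
For a torsion-free structure, $L_A$ and $L_A^*$ are the two halves of the twisted Dirac operator $D$, under the isomorphisms $S^-=\Lambda^1$ and $S^+=\Lambda^0\oplus\Lambda^2_7$. For an instanton we write $\ker L_A=\cH^1_A$ and $\ker L_A^*=\cH^0_A\oplus\cH^2_A$. It is \emph{irreducible}, \emph{infinitesimally rigid} or \emph{unobstructed} if $\cH^0_A$, $\cH^1_A$ or $\cH^2_A$ vanishes, respectively.

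A flat connection $\theta$ on $T^8/\Gamma$ is given by a homomorphism $\rho:\Pi\to G$. Bounded harmonic functions on $\R^8$ are constant, so
\[
\cH^0_\theta=\g^\Pi,\qquad\cH^1_\theta=(\Lambda^1\otimes\g)^\Pi,\qquad\cH^2_\theta=(\Lambda^2_7\otimes\g)^\Pi .
\]

\subsection{Gluing data and the balancing vector}

Let $H\subset G$ be a closed subgroup containing $\rho(K_P)$. A \emph{bubble} on $P$ with group $H$ is an ASD connection $A$ on a principal $H$-bundle $E\to X_P$, together with a \emph{framing}. This is an isomorphism of $E$ with $((N_P\setminus0)\times H)/K_P$ over $\{r_P>0\}$ in which the connection form $a$ satisfies
\begin{equation}\label{eq:decay}
|\nabla^ka|=O(r^{-3-k})\quad\text{as }r\to\infty,\text{ for all }k\ge0.
\end{equation}
Every ASD connection of finite energy admits a framing, with $\rho|_{K_P}$ its monodromy at infinity \cite[Proposition 2.36]{Wth}.

The \emph{moment} $m(A)\in\Lambda^2_+N_P^*\otimes\g$ is defined by
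\begin{equation}\label{eq:moment}
\int_{\{r=R\}\subset N_P}\langle a\wedge\xi\rangle=\langle m(A),\xi\rangle+O(R^{-2})\qquad\text{for }\xi\in\Lambda^2_+N_P^*\otimes\g .
\end{equation}
This expansion follows from Stokes' theorem, because the ASD equation and \eqref{eq:decay} give $(da)^+=O(r^{-6})$ for the flat metric.

\begin{definition}\label{def:data}
\emph{Gluing data} consist of a homomorphism $\rho:\Pi\to G$ and, for every $P\in\cP$, a bubble $(E_P,A_P)$ with group $H_P$ and connection form $a_P$, such that:
\begin{itemize}
\item[(i)] (equivariance) $H_{gP}=\rho(g)H_P\rho(g)^{-1}$ and $g^*a_{gP}=\Ad_{\rho(g)}a_P$ for all $g\in\Pi$;
\item[(ii)] $H_P$ and $H_Q$ commute whenever $P$ and $Q$ cross.
\end{itemize}
The \emph{balancing vector} $\m\in\cH^2_\theta$ is defined by
\begin{equation}\label{eq:balance}
\langle\m,\xi\rangle_{L^2(T^8/\Gamma)}=\frac1{|\Gamma|}\sum_{P\in\cP/\Lambda}\vol(T_P)\,\langle m(A_P),\xi|_{N_P}\rangle\qquad\text{for }\xi\in\cH^2_\theta,
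\end{equation}
where $T_P\subset T^8$ is the torus covered by $P$. The data are \emph{balanced} if $\m=0$.
\end{definition}

By (i), each $g\in\Pi$ gives a connection-preserving isomorphism between the $G$-bundles of $A_P$ and $A_{gP}$ over $\{r_P>0\}$. It extends to $X_P$, since parallel sections extend across submanifolds of codimension at least two.

A \emph{family} of gluing data has fixed $\rho$, fixed groups and fixed framed bundles. Its connections $A_P^s$ depend smoothly on a parameter $s$ near $0\in\R^n$, and \eqref{eq:decay} is required to hold uniformly for $a_P^s$ and its $s$-derivatives. Then $\m(s)$ is smooth, and \eqref{eq:moment} may be differentiated in $s$. All constants below are uniform for small $s$.

\subsection{Non-degeneracy}

For a Hermitian bundle $V$ associated with a bubble, let $\cK(V)$ be the $L^2$-kernel of the Dirac operator on $X_P$ twisted by $V$. It is finite-dimensional and consists of negative spinors (Lemma \ref{lem:4d}). The bubble is infinitesimally rigid, or \emph{rigid} for short, if $\cK(\Ad E_P\otimes\C)=0$. This is equivalent to the vanishing of the $L^2$-kernel of $(d_A^*,d_A^+)$.

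Consider the pull-back of $A_P$ to $P\times X_P$. Let $\cK_P$ be the space of solutions of $L^*b=0$ that are constant along $P$ and square-integrable over $X_P$. Its complexification is $S^-_P\otimes\cK(\Ad E_P\otimes\C)$, so its elements are mixed two-forms. The group $\Pi_P$ acts on it, and we put
\[
\cO_P=\cK_P^{\,\Pi_P}.
\]
This is the cokernel of the Fueter operator \cite{DS,W17} at a constant section over $P/\Pi_P$. At a crossing $x$ of $P$ and $Q$, decompose $\g\otimes\C=\bigoplus_kV_k\otimes V_k'$ under $H_P\times H_Q$. Using the same letters for the associated bundles, put
\[
\cO_x=\bigoplus_k\cK(V_k)\otimes\cK(V_k').
\]

\begin{definition}\label{def:nondeg}
Gluing data are \emph{non-degenerate} if all $\cO_P$ and $\cO_x$ vanish, and if they are the member $s=0$ of a family for which $\m'(0):\R^n\to\cH^2_\theta$ is surjective.
\end{definition}

The last condition is empty when $\theta$ is unobstructed. The others are often easy to check.

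\begin{lemma}\label{lem:criteria}
\begin{enumerate}
\item If $A_P$ is rigid, then $\cO_P=0$, and $\cO_x=0$ at every crossing on $P$.
\item If some $g\in\Pi_P\cap\ker\rho$ acts on $P$ as a point reflection and on $N_P$ trivially, then $\cO_P=0$.
\item If $\tau\in\Lambda$ is a translation along $P$, and $H_P$ acts trivially on the fixed space of $\Ad_{\rho(\tau)}$, then $\cO_P=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case 1 the spaces $\cK_P$ and $\cK(V_k)$ vanish. In case 2, $g$ acts on mixed forms, and hence on $\cK_P$, as $-1$. In case 3, an element fixed by $\tau$ takes values in a trivial subbundle with the trivial connection, for which $\cK=0$.
\end{proof}

\section{Approximate solutions and their error}\label{sec:approx}

\subsection{The torsion-free structure}

Non-rigid bubbles require control of the torsion-free structure to an order beyond $t^2$. The following estimate is proved in Section \ref{sec:metric}.

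\begin{theorem}\label{thm:metric}
We have $\nm{\tilde\Omega_t-\bar\Omega_t}_{C^0}\le ct^{17/8}$.
\end{theorem}

It follows that
\begin{equation}\label{eq:Sigma}
\pi_7\tilde\pi_7=\pi_7+\Sigma\quad\text{with}\quad|\Sigma|\le ct^{17/8},
\end{equation}
and that the instanton equation is equivalent to $\pi_7\tilde\pi_7F=0$.

\subsection{Approximate solutions}

Over $(T^8/\Gamma)\setminus Z$, let $E_t$ be the flat bundle of $\rho$. Near a plane $P$, away from the other planes, use the pull-back of $E_P\times_{H_P}G$. Near a crossing use $(E_P\times E_Q)\times_{H_P\times H_Q}G$, which makes sense by Definition \ref{def:data}(ii). The framings glue these pieces equivariantly to a bundle $E_t\to M_t$. With $a_{P,t}$ the pull-back of $a_P$ under $y\mapsto y/t$, put
\[
A_t=\theta+\sum_P\chi_Pa_{P,t}.
\]
This connection extends smoothly over $M_t$. Indeed, where $r_P=0<r_Q$, the term $\chi_Qa_{Q,t}$ takes values in a subspace of $\g$ fixed by $H_P$. For a family we obtain connections $A_t^s$ on the same bundle. We usually suppress $s$ and write $L=L_{A_t}$.

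Cover the orbifold by finitely many small charts, each of which meets only the planes through its centre. This gives $\zeta_0>0$ such that every ball of radius $\zeta_0$ in $M_t$ lies in a \emph{model} $Y=Y_1\times Y_2$, with a product connection $A_Y$. Each factor is either some $X_{P,t}$ with its bubble, or $\R^4$ with the trivial connection. On the ball,
\begin{equation}\label{eq:compare}
|\nabla^k(\bar\Omega_t-\Omega_Y)|\le c_kt^4w^{-k},\qquad|\nabla^k(A_t-A_Y)|\le c_kt^2w^{-k}.
\end{equation}
We identify the two bundles $\Lambda^2_7$ by orthogonal projection. If $D$ is the Dirac operator of the model, then
\begin{equation}\label{eq:LD}
|Lu-Du|\le c\,(t^2|u|+t^4|\nabla u|),
\end{equation}
and the same holds for $L^*$. There is also $\varepsilon_0>0$ such that the metric and the connection have uniformly bounded geometry on the balls $B_{\varepsilon_0w(x)}(x)$, rescaled to unit size. So the usual interior elliptic estimates hold uniformly at that scale, and at the scale $t$.

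\subsection{Pregluing estimate}

Let $\cH=\cH^0_\theta\oplus\cH^2_\theta$, with the $L^2$ inner product. We transplant $\xi=(\xi^0,\xi^2)\in\cH$ to $M_t$ by setting
\[
\iota\xi=\psi\cdot(\xi^0,\pi_7\xi^2).
\]
On the support of $\psi$ we have
\begin{equation}\label{eq:outer}
|\nabla^k(\bar\Omega_t-\Omega_0)|\le ct^4w^{-4-k}\ \ (k=0,1),\qquad|A_t-\theta|+|d\psi|\le ct^2w^{-3}.
\end{equation}
Also $\nm{w^{-3}}_{L^1}\le c$, $\nm{w^{-3}}\le ct^{-1}$ and $\nm{w^{-4}}\le ct^{-2}$. Hence
\begin{equation}\label{eq:iota}
\nm{\iota\xi}_{C^0}\le c|\xi|,\qquad\nm{L^*\iota\xi}\le ct|\xi|,\qquad\iota^*\iota\to1\ \text{ as }t\to0.
\end{equation}

The error of $A_t$ has size $t^2$. The next proposition removes it to leading order, except for the part given by $\m$.

\begin{proposition}\label{prop:preglue}
We have $|F_{A_t}|\le ct^2w^{-4}$ and $|\pi_7F_{A_t}|\le ct^2$. For $\xi\in\cH^2_\theta$,
\begin{equation}\label{eq:pairing}
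\langle F_{A_t},\iota\xi\rangle_{L^2}=-t^2\langle\m,\xi\rangle+O(t^4|\xi|).
\end{equation}
In a family, these three estimates also hold for the $s$-derivatives. Moreover, there are $h_t\in\Omega^1(\Ad E_t)$ and $\xi_t\in\cH^2_\theta$ such that
\begin{gather}
|h_t|+t|\nabla h_t|\le ct^2,\qquad\xi_t=-2t^2\m+O(t^4),\notag\\
|Lh_t+(0,2\pi_7F_{A_t})-\iota\xi_t|\le ct^4w^{-3}.\label{eq:corrected}
\end{gather}
\end{proposition}

\begin{proof}
The forms belonging to crossing planes commute, so
\[
F_{A_t}=\sum_P\Bigl(\chi_PF_{A_P}+d\chi_P\wedge a_{P,t}+\tfrac12(\chi_P^2-\chi_P)[a_{P,t}\wedge a_{P,t}]\Bigr).
\]
The three terms are $O(t^2w^{-4})$, $O(t^2)$ and $O(t^4)$. The first lies in $\Lambda^2_{21}$ for a product structure which is within $O(t^4)$ of $\bar\Omega_t$.

Let $\epsilon$ be the $\Lambda^2_7$-part, with respect to $\Omega_0$, of $\sum_Pd\chi_P\wedge a_{P,t}$. It is a smooth form on the orbifold, of size $O(t^2)$ in every $C^k$. By \eqref{eq:outer} and the bound $1-\psi\le ct^4w^{-4}$,
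\begin{equation}\label{eq:eps}
\pi_7F_{A_t}=\psi\,\pi_7\epsilon+O(t^4+t^6w^{-4}).
\end{equation}
In particular $|\pi_7F_{A_t}|\le ct^2$. For $\xi\in\cH^2_\theta$ the restriction $\xi|_{N_P}$ is self-dual, so \eqref{eq:moment} gives
\[
\int_{N_P}\langle d\chi_P\wedge a_{P,t},\xi\rangle=\int_0^\infty\chi'(R)\int_{r=R}\langle a_{P,t}\wedge\xi\rangle\,dR=-t^2\langle m(A_P),\xi|_{N_P}\rangle+O(t^4|\xi|).
\]
Thus the orthogonal projection of $\epsilon$ to $\cH^2_\theta$ is $\bar\epsilon=-t^2\m+O(t^4)$. Together with \eqref{eq:outer} and \eqref{eq:eps}, this proves \eqref{eq:pairing}. The structures and the cut-off functions do not depend on $s$, so every step may be differentiated in $s$.

The form $(0,2\bar\epsilon-2\epsilon)$ is orthogonal to $\cH=\ker L_\theta^*$. It therefore equals $L_\theta h$ for an orbifold one-form $h$, which we choose orthogonal to $\cH^1_\theta$. Then $\nm{h}_{C^1}\le ct^2$. Put $h_t=\psi h$ and $\xi_t=2\bar\epsilon$. By \eqref{eq:outer}, $h_t$ obeys the stated bound, and
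\[
Lh_t=\iota\xi_t-(0,2\psi\,\pi_7\epsilon)+O(t^4w^{-3}).
\]
Now \eqref{eq:corrected} follows from \eqref{eq:eps}.
\end{proof}

\section{Linear problems on products}\label{sec:models}

\subsection{A decay estimate for negative spinors}

Let $Y=Y_1\times Y_2$, where each factor is $\R^4$ or an Eguchi--Hanson space of any size. Let $V$ be a direct sum of bundles $V_1\boxtimes V_2$, where $V_i\to Y_i$ has a unitary ASD connection. The complexified adjoint bundle of every model is of this form. We have
\[
S^+=S_1^+S_2^+\oplus S_1^-S_2^-,\qquad S^-=S_1^+S_2^-\oplus S_1^-S_2^+ .
\]
The twisted Dirac operator is a sum $D=D_1+D_2$ of anticommuting operators. Hence, for compactly supported $u$,
\begin{equation}\label{eq:split}
\nm{Du}^2=\nm{D_1u}^2+\nm{D_2u}^2 .
\end{equation}
On $S_i^+\otimes V_i$ the Weitzenb\"ock formula reads $D_i^2=\nabla^*\nabla$, because the scalar curvature and the self-dual curvature of $V_i$ vanish.

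\begin{proposition}\label{prop:decay}
There is a universal constant $C$ such that the following hold for all concentric balls $B_r\subset B_R$ in $Y$.
\begin{enumerate}
\item For a section $u$ of $S^-\otimes V$ over $B_R$,
\[
\nm{u}_{L^2(B_r)}\le C(r/R)^2\nm{u}_{L^2(B_R)}+CR\nm{Du}_{L^2(B_R)} .
\]
\item For a closed four-form $\sigma=\sigma^++\sigma^-$ on $B_R$, split into its self-dual and anti-self-dual parts,
\[
\nm{\sigma}_{L^2(B_r)}\le C(r/R)^2\nm{\sigma}_{L^2(B_R)}+C\nm{\sigma^+}_{L^2(B_R)} .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $r\le R/4$. Each $Y_i$ is Ricci-flat, and by Bishop--Gromov the volume of any ball in it lies between half the Euclidean volume and the Euclidean volume. By \cite{LY}, its scalar heat kernel at time $T$ is at most $CT^{-2}$. The semigroup of $\nabla^*\nabla$ is dominated by the scalar one \cite{HSU}. So on $S_i^+\otimes V_i$ the operator $e^{-TD_i^2}$ maps $L^2$ to $L^\infty$ with norm at most $C/T$. Followed by restriction to a ball of radius $r$ in $Y_i$, it has norm at most $Cr^2/T$ on $L^2$.

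Now $e^{-TD^2}=e^{-TD_1^2}\otimes e^{-TD_2^2}$. On each summand of $S^-\otimes V$, one factor obeys the bound just proved and the other is a contraction of $L^2$. Therefore $\nm{1_{B_r}e^{-TD^2}}\le Cr^2/T$ on negative spinors. From
\[
(1+R^2D^2)^{-2}=\int_0^\infty Te^{-T}e^{-TR^2D^2}\,dT
\]
we obtain $\nm{1_{B_r}(1+R^2D^2)^{-2}}\le C(r/R)^2$ on negative spinors.

Fix an even Schwartz function $\varphi$ with $\varphi(0)=1$ whose Fourier transform is supported in $[-\frac14,\frac14]$. The operator $(1+R^2D^2)^2\varphi(RD)$ is uniformly bounded and preserves chirality. Hence
\begin{equation}\label{eq:phi}
\nm{1_{B_r}\varphi(RD)}\le C(r/R)^2\quad\text{on }L^2(S^-\otimes V).
\end{equation}
Write $1-\varphi(\lambda)=\lambda\varphi_1(\lambda)$. The function $\varphi_1$ is bounded, and its Fourier transform is an integrable function supported in $[-\frac14,\frac14]$. By finite propagation speed \cite{CGT}, the values of $\varphi(RD)v$ and $\varphi_1(RD)v$ on $B_r$ depend only on $v|_{B_{R/2}}$. Cut $u$ off outside $B_{3R/4}$ and use the identity
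\begin{equation}\label{eq:repr}
u=\varphi(RD)u+R\varphi_1(RD)Du
\end{equation}
on $B_r$. This proves part 1.

For part 2 take $V=S=S_1\boxtimes S_2$, which is allowed since the Levi-Civita connections of the factors are ASD. Then $D=d+d^*$, and $\sigma^-$ is a section of $S^-\otimes V$. Since $d\sigma=0$ and $d^*=-*d*$, we have
\begin{equation}\label{eq:fourform}
D\sigma^-=(d^*-d)\sigma^+ .
\end{equation}
For every compactly supported form $v$ we have $\nm{(d-d^*)v}=\nm{Dv}$. Taking adjoints, we see that $R\varphi_1(RD)(d^*-d)$ has norm at most $\sup|\lambda\varphi_1(\lambda)|$ on $L^2$. Now cut $\sigma$ off as before and apply \eqref{eq:phi} and \eqref{eq:repr} to $\sigma^-$.
\end{proof}

We use the proposition through Campanato's iteration lemma \cite[Chapter III, Lemma 2.1]{Gia}.

\begin{lemma}\label{lem:iterate}
Given $C>0$ and $\mu\in(0,2)$, there are $\varepsilon,c>0$ with the following property. If $\Phi\ge0$ is non-decreasing and
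\[
\Phi(r)\le\bigl(C(r/R)^2+\varepsilon\bigr)\Phi(R)+BR^\mu\qquad\text{for }t\le r\le R\le R_0,
\]
then $\Phi(r)\le cr^\mu(R_0^{-\mu}\Phi(R_0)+B)$ for $t\le r\le R_0$.
\end{lemma}

\begin{proof}
Choose $q\in(0,1)$ with $4Cq^2\le q^\mu$, and put $\varepsilon=Cq^2$. Then $\Phi(qR)\le\frac12q^\mu\Phi(R)+BR^\mu$. Iterate this from $R=R_0$, and use monotonicity between consecutive radii.
\end{proof}

\subsection{Proof of the estimate for the torsion-free structure}\label{sec:metric}

\begin{proof}[Proof of Theorem \ref{thm:metric}]
Fix a point and a model $Y$ around it. The form $\sigma=\tilde\Omega_t-\Omega_Y$ is closed. By \eqref{eq:J1}, \eqref{eq:J2} and \eqref{eq:compare},
\begin{equation}\label{eq:sigma}
|\sigma-\eta_t|+|\sigma^+|\le c\,(t^4+t^{1/3}|\eta_t|)\le c\,(t^4+t^{1/3}|\sigma|).
\end{equation}
Put $\Phi(r)=\nm{\sigma}_{L^2(B_r)}$ and $R_0=t^{1/12}$. Then $\Phi(R_0)\le c(t^{13/3}+t^4R_0^4)\le ct^{13/3}$. Proposition \ref{prop:decay} gives
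\[
\Phi(r)\le\bigl(C(r/R)^2+ct^{1/3}\bigr)\Phi(R)+ct^4R^4 ,
\]
and $t^4R^4\le t^{13/3}(R/R_0)^\mu$ for $R\le R_0$. Lemma \ref{lem:iterate} with $\mu=43/22$ yields
\begin{equation}\label{eq:average}
t^{-4}\Phi(t)\le ct^{1/3+11\mu/12}=ct^{17/8}.
\end{equation}

Now rescale lengths by $t^{-1}$, so that the geometry is uniformly bounded. Let $\mathcal N$ be the $C^{0,1/2}$-norm of $\eta_t$ over $M_t$ in the rescaled metric. By \eqref{eq:J1} and \eqref{eq:compare}, $\Omega_t-\Omega_Y$ is $O(t^4)$ in this norm. The quadratic remainder of $\Theta$ has norm at most $c\nm{\eta_t}_{C^0}\mathcal N$. So on a unit ball $\sigma-\eta_t$ and $\sigma^+$ have $C^{0,1/2}$-norm at most $c(t^4+t^{1/3}\mathcal N)$. The interior Schauder estimate for \eqref{eq:fourform} is
\[
\nm{\sigma^-}_{C^{0,1/2}(B_{1/2})}\le c\bigl(\nm{\sigma^+}_{C^{0,1/2}(B_1)}+\nm{\sigma^-}_{L^2(B_1)}\bigr).
\]
The last term is bounded by \eqref{eq:average}. Taking the supremum over all centres gives $\mathcal N\le c(t^{17/8}+t^{1/3}\mathcal N)$. Hence $\mathcal N\le ct^{17/8}$, and the theorem follows.
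\end{proof}

\section{Deforming to instantons}\label{sec:deform}

\subsection{The linear problem on the compact manifold}

In this subsection we fix a family of gluing data and assume that all $\cO_P$ and $\cO_x$ vanish at $s=0$.

\begin{proposition}\label{prop:gap}
For small $t$ and $s$, every $b\in(\Omega^0\oplus\Omega^2_7)(\Ad E_t)$ satisfies
\[
\nm{b}\le c\,(\nm{L^*b}+|\iota^*b|).
\]
\end{proposition}

\begin{proof}
Otherwise there are $t_n\to0$, $s_n\to0$ and $b_n$ such that $\nm{b_n}=1$, $\nm{L^*b_n}\to0$ and $\iota^*b_n\to0$. Elliptic estimates at scale $t_n$ give $t_n\nm{\nabla b_n}\le c$. So the error term in \eqref{eq:LD} tends to zero in $L^2$. After passing to a subsequence, the measures $|b_n|^2\vol$, pushed forward to $T^8/\Gamma$, converge to a probability measure $\mu$. We show in three steps that $\mu=0$.

\textbf{Step 1. The complement of $Z$.}
By elliptic estimates and Rellich's theorem, a subsequence of $b_n$ converges in $L^2_{\rm loc}$ off $Z$. The limit $b$ is in $L^2$ and satisfies $L_\theta^*b=0$ off $Z$. Since $Z$ has codimension four, there are cut-off functions which vanish near $Z$, tend to $1$ elsewhere, and have gradient tending to zero in $L^2$. So the equation holds across $Z$, and $b\in\cH$. The sections $\iota\xi$ are uniformly bounded, whence $\langle b,\xi\rangle=\lim\langle b_n,\iota\xi\rangle=0$ for all $\xi\in\cH$. Thus $b=0$, and $\mu$ is supported on $Z$.

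\textbf{Step 2. The planes, away from the crossings.}
Fix $P$, and let $P^\circ$ be $P$ with its crossings removed. For an open set $U\Subset P^\circ$ and large $n$, regard $u_n=\chi_Pb_n$ as a section over $U\times X_{P,t_n}$. The comparison \eqref{eq:LD} holds on its support, with a constant depending on $U$. By Step 1, $|d\chi_P||b_n|\to0$ in $L^2$ there. Hence
\begin{equation}\label{eq:Dun}
Du_n\to0\quad\text{in }L^2(U\times X_{P,t_n}).
\end{equation}

Write $D=D_P+D_X$. For $y\in U$, let $f_n(y)$ be the orthogonal projection of $u_n(y,\cdot)$ to the $L^2$-kernel of $D_X$. After an $L^2$-isometric rescaling of the fibre, $f_n$ takes values in the space $\cK_P$ of the bubble $A_P^{s_n}$. By Lemma \ref{lem:4d}, these finite-dimensional spaces converge to the space $\cK_P$ at $s=0$. The projection commutes with $D_P$ and annihilates the image of $D_X$. So \eqref{eq:Dun} gives $D_Pf_n\to0$ in $L^2(U)$.

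By ellipticity of $D_P$, a subsequence of $f_n$ converges in $L^2_{\rm loc}(P^\circ)$ to a $\Pi_P$-equivariant map $f:P^\circ\to\cK_P$ with $D_Pf=0$. Since $\nm{b_n}=1$, the map $f$ is square-integrable over bounded subsets of $P$. The cut-off argument of Step 1 shows that $D_Pf=0$ across the crossings. Now $f$ is harmonic and $|f|$ is periodic, so $f$ is constant. Equivariance gives $f\in\cO_P=0$.

Let $\phi\in C_c^\infty(U)$. By \eqref{eq:split} and \eqref{eq:Dun}, $\nm{D_X(\phi u_n)}$ is bounded by a constant $c_\phi$. Apply \eqref{eq:concentration} in every fibre and integrate over $U$. For fixed $\varepsilon>0$ this gives
\[
\nm{\phi u_n}_{L^2(t_n+r_P\le\varepsilon)}\le\nm{\phi f_n}+c_\phi\,\varepsilon+c_\phi(t_n/\varepsilon)^{1/2}.
\]
Let $n\to\infty$ and then $\varepsilon\to0$. It follows that $\mu$ gives no mass to the image of $P^\circ$.

\textbf{Step 3. The crossings.}
Near a crossing $x$ of $P$ and $Q$, regard $u_n=\chi_P\chi_Qb_n$ as a compactly supported section over $X_{P,t_n}\times X_{Q,t_n}$. By Steps 1 and 2, the support of $d(\chi_P\chi_Q)$ has $\mu$-measure zero. Hence $\nm{Du_n}\to0$.

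Let $u_{n,k}$ be the component of $u_n$ in $V_k\boxtimes V_k'$. Since $\cO_x=0$, one of $\cK(V_k)$ and $\cK(V_k')$ vanishes, and it continues to vanish for small $s$. Apply \eqref{eq:hardy} in that factor, and then \eqref{eq:split}. As $u_n$ has bounded support, we obtain $\nm{u_{n,k}}\le c\nm{Du_{n,k}}\to0$. So $\mu$ has no mass at $x$, which completes the contradiction.
\end{proof}

To pass from $L^2$ to $C^0$ we use a Morrey norm. Put $\nu=39/40$ and
\[
\nm{f}_{\cY}=\sup_{x\in M_t}\ \sup_{t\le R\le1}R^{-\nu}\nm{f}_{L^2(B_R(x))}+t^{16/5-\nu}\sup_{x\in M_t}\nm{f}_{L^{10}(B_t(x))}.
\]
For fixed $t$ this is equivalent to the $L^{10}$-norm. For $k>2$ and $t\le R\le1$ we have $\int_{B_R}w^{-2k}\le cR^4t^{4-2k}$. Therefore
\begin{equation}\label{eq:Ynorms}
\nm{f}\le c\nm{f}_{\cY},\qquad\nm{1}_{\cY}\le c,\qquad\nm{w^{-3}}_{\cY}\le ct^{-1},\qquad\nm{w^{-4}}_{\cY}\le ct^{-2}.
\end{equation}

\begin{proposition}\label{prop:inverse}
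The operator $(a,\xi)\mapsto La-\iota\xi$ has a right inverse $\mathcal R$, which depends continuously on $s$. For $(a,\xi)=\mathcal Rf$ we have
\begin{equation}\label{eq:inverse}
|\xi|+\nm{a}_{\cY}+t\nm{\nabla a}_{\cY}+t^{3-\nu}\nm{a}_{C^0}\le c\nm{f}_{\cY}.
\end{equation}
\end{proposition}

\begin{proof}
By Proposition \ref{prop:gap}, the self-adjoint Fredholm operator $LL^*+\iota\iota^*$ is invertible. Let $b$ be the preimage of $f$, and put $(a,\xi)=(L^*b,-\iota^*b)$. Then
\[
\nm{a}^2+|\xi|^2=\langle f,b\rangle\le c\nm{f}(\nm{a}+|\xi|).
\]
Normalise $\nm{f}_{\cY}=1$. It follows that $\nm{a}+|\xi|+\nm{La}_{\cY}\le c$. Put
\[
\mathcal N=\sup_x\sup_{t\le R\le1}R^{-1-\nu}\bigl\lVert\,|a|+t|\nabla a|\,\bigr\rVert_{L^2(B_R(x))}.
\]
A one-form is a negative spinor, so Proposition \ref{prop:decay} and \eqref{eq:LD} give
\[
\nm{a}_{L^2(B_r)}\le c(r/R)^2\nm{a}_{L^2(B_R)}+cR^{1+\nu}(1+t^2\mathcal N)\qquad\text{for }t\le r\le R\le\zeta_0/2.
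\]
Since $1+\nu<2$, Lemma \ref{lem:iterate} yields $\nm{a}_{L^2(B_r)}\le cr^{1+\nu}(1+t^2\mathcal N)$. For larger $r$ the same bound follows from $\nm{a}\le c$. Summing the elliptic estimates on balls of radius comparable to $t$, we also have
\[
t\nm{\nabla a}_{L^2(B_r)}\le c\bigl(\nm{a}_{L^2(B_{2r})}+t\nm{La}_{L^2(B_{2r})}\bigr)\qquad\text{for }r\ge t.
\]
Thus $\mathcal N\le c(1+t^2\mathcal N)$, and so $\mathcal N\le c$. Finally, the $L^{10}$-estimate and the embedding $W^{1,10}\subset C^0$ at scale $t$ give
\begin{align*}
\nm{a}_{C^0(B_t)}+t^{1/5}\nm{\nabla a}_{L^{10}(B_t)}&\le c\bigl(t^{-4}\nm{a}_{L^2(B_{2t})}+t^{1/5}\nm{La}_{L^{10}(B_{2t})}\bigr)\\
&\le ct^{\nu-3}.
\end{align*}
Together with $\mathcal N\le c$, this implies \eqref{eq:inverse}.
\end{proof}

\subsection{The perturbation}

\begin{theorem}\label{thm:glue}
Suppose that the gluing data are non-degenerate and balanced. For small $t$ there is a smooth unobstructed $Spin(7)$-instanton $\tilde A_t=A_t^s+a$ on $E_t$ with
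\[
|s|\le ct^{1/8},\qquad\nm{a}_{C^0}\le ct^{1/10},\qquad\nm{a}\le ct^2.
\]
If $\theta$ is unobstructed, one can take $s=0$. The instanton is irreducible, provided that no non-zero $v\in\g^\Pi$ is, for every $P$, the value at infinity of an $A_P$-parallel section.
\end{theorem}

\begin{proof}
Restrict the family to a linear subspace on which $\m'(0)$ is an isomorphism. Write $A=A_t^s$.

\textbf{Step 1. Solving modulo $\cH$.}
Consider the equation
\begin{equation}\label{eq:modulo}
(d_A^*a,\ 2\pi_7\tilde\pi_7F_{A+a})=\iota\xi
\end{equation}
for a one-form $a$ and $\xi\in\cH$. By \eqref{eq:Sigma}, it reads
\[
La-\iota\xi+(0,2\pi_7F_A)+\mathcal Q(a)=0,\qquad\mathcal Q(a)=\bigl(0,\ \pi_7[a\wedge a]+2\Sigma F_{A+a}\bigr).
\]
Substitute $(a,\xi)=(h_t,\xi_t)+(a_f,\xi_f)$, where $(a_f,\xi_f)=\mathcal Rf$. The equation becomes
\begin{equation}\label{eq:fixed}
f=-e-\mathcal Q(h_t+a_f),
\end{equation}
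where $e$ is the expression estimated in \eqref{eq:corrected}. Proposition \ref{prop:preglue}, \eqref{eq:Sigma} and \eqref{eq:Ynorms} give
\[
\nm{e}_{\cY}+\nm{\mathcal Q(h_t)}_{\cY}\le c_1t^{17/8}
\]
for some constant $c_1$. On the ball $\nm{f}_{\cY}\le2c_1t^{17/8}$ we have
\[
\nm{h_t+a_f}_{C^0}\le ct^{17/8+\nu-3}=ct^{1/10}.
\]
Moreover, pointwise,
\[
|\mathcal Q(a_1)-\mathcal Q(a_2)|\le c(|a_1|+|a_2|)|a_1-a_2|+ct^{17/8}|\nabla(a_1-a_2)|.
\]
By \eqref{eq:inverse}, the right-hand side of \eqref{eq:fixed} has Lipschitz constant at most $c(t^{1/10}+t^{9/8})$ on this ball. So it has a unique fixed point there, which depends continuously on $s$. The corresponding $a$ satisfies the stated bounds. It is smooth, since it is a $W^{1,10}$-solution of the semilinear elliptic system \eqref{eq:modulo}.

\textbf{Step 2. Removing the obstruction.}
The component of $\xi$ in $\cH^2_\theta$ is
\[
\xi^2(s)=-2t^2\bigl(\m(s)+O(t^{1/8})\bigr)=-2t^2\bigl(\m'(0)s+O(|s|^2+t^{1/8})\bigr).
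\]
By Brouwer's fixed point theorem it vanishes at some $s$ with $|s|\le ct^{1/8}$. For this $s$, the second component of \eqref{eq:modulo} says that $\tilde A=A+a$ is an instanton. The component $\xi^0$ affects only the gauge condition.

\textbf{Step 3. The instanton is unobstructed.}
We must show that $\cD=2\pi_7\tilde\pi_7d_{\tilde A}$ is surjective. Put
\[
\mathcal T(a',\xi)=(d_A^*a',\cD a')-\iota\xi .
\]
As in Step 1, $\mathcal T\mathcal R-1$ has norm at most $ct^{1/10}$ on $\cY$. So $\mathcal T$ has a right inverse satisfying \eqref{eq:inverse}. It remains to show that the image of $\cD$ contains $\iota\cH^2_\theta$.

Let $v$ be the derivative of $A_t^s$ in a coordinate direction $\partial_i$ of the parameter space. Then $|v|\le ct^2w^{-3}$ and $|\nabla v|\le ct^2w^{-4}$. Also $|\pi_7d_Av|\le ct^2$, by Proposition \ref{prop:preglue}. Hence $\nm{\cD v}_{\cY}\le ct^{11/10}$. Solving $\mathcal T(a',\xi_i)=-(0,\cD v)$, we find
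\[
\cD(v+a')=\iota\xi_i^2,\qquad\nm{a'}+t\nm{\nabla a'}\le ct^{11/10}.
\]
For any one-form $u$ and any unit vector $\xi'\in\cH^2_\theta$, the bound $\nm{a}\le ct^2$ gives
\[
\langle\cD u,\iota\xi'\rangle=2\langle d_Au,\iota\xi'\rangle+O\bigl(t^2\nm{u}+t^{17/8}\nm{\nabla u}\bigr).
\]
For $u=v$ we use the derivative of \eqref{eq:pairing}. For $u=a'$ we integrate by parts and use \eqref{eq:iota}. The result is
\[
\langle\iota\xi_i^2,\iota\xi'\rangle=-2t^2\langle\partial_i\m(s),\xi'\rangle+O(t^{21/10}).
\]
Since $\m'(0)$ is an isomorphism, the vectors $\xi_i^2$ span $\cH^2_\theta$ for small $t$.

\textbf{Step 4. Irreducibility.}
Suppose that for some sequence $t_n\to0$ there are $\tilde A_{t_n}$-parallel sections $v_n$ with $|v_n|\equiv1$. Then $|d_Av_n|\le ct_n^{1/10}$. A subsequence converges off $Z$ to a unit vector $v\in\g^\Pi$. Fix $y\in P^\circ$. On the rescaled fibre over $y$, a further subsequence converges to an $A_P$-parallel section. In the framing, $v_n$ changes by at most $c(R^{-2}+t_n^{1/10})$ along a ray from $r_P=Rt_n$ to $r_P=\zeta$, by \eqref{eq:decay}. So this parallel section tends to $v$ at infinity. This holds for every $P$, contrary to the assumption.
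\end{proof}

Since $\nm{A_t^s-A_t}\le c|s|t$, part 1 of Theorem \ref{thm:main} follows. For Corollary \ref{cor:rigid}, choose the framings and the groups $H_P$ as in Lemma \ref{lem:rigid}. We then have gluing data, which are balanced because $\cH^2_\theta=0$, and non-degenerate by Lemma \ref{lem:criteria}. So the corollary follows too.

\subsection{Necessity of the balancing condition}

\begin{proof}[Proof of Theorem \ref{thm:main}, part 2]
Let $\tilde A=A_t+a$ be an instanton. Instantons minimise the Yang--Mills energy on their bundle, so $\nm{F_{\tilde A}}\le c\nm{F_{A_t}}\le c$. By \eqref{eq:Sigma},
\begin{equation}\label{eq:almost}
\nm{\pi_7F_{\tilde A}}=\nm{\Sigma F_{\tilde A}}\le ct^{17/8}.
\end{equation}
Pair the identity $F_{\tilde A}=F_{A_t}+d_{A_t}a+\frac12[a\wedge a]$ with $\iota\m/|\m|$. By \eqref{eq:iota} and \eqref{eq:pairing},
\[
t^2|\m|\le c\,\bigl(t\nm{a}+\nm{a}^2+t^{17/8}\bigr).
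\]
For small $t$ this forces $\nm{a}\ge t/c$.
\end{proof}

For rigid data, the obstruction also excludes solutions that are small in the weighted sense of \cite{GPTW}.

\begin{proposition}\label{prop:none}
Suppose that all bubbles are rigid, that $\cH^0_\theta=\cH^1_\theta=0$, and that $\m\ne0$. Let $\kappa>0$. For small $t$ there is no instanton $A_t+a$ with $w|a|+w^2|\nabla a|\le t^\kappa$.
\end{proposition}

\begin{proof}
By rigidity, \eqref{eq:hardy} applies to both factors of every model. Using \eqref{eq:split}, \eqref{eq:LD} and a partition of unity, we get
\[
\nm{\nabla u}+\nm{u/w}\le c(\nm{Lu}+\nm{u}),
\]
and likewise for $L^*$. Consider a sequence with $t\to0$, $\nm{u}=1$, and $Lu\to0$ or $L^*u\to0$. The bound on $\nm{u/w}$ prevents concentration on $Z$. As in Step 1 of Proposition \ref{prop:gap}, a subsequence therefore converges to a non-zero element of $\ker L_\theta$ or $\ker L_\theta^*$. Since $\cH^1_\theta=\cH^0_\theta=0$, one-forms $a'$ and zero-forms $u$ satisfy
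\begin{equation}\label{eq:rigidgap}
\nm{a'/w}\le c\nm{La'},\qquad\nm{u}\le c\nm{d_{A_t}u}.
\end{equation}

Suppose that $a$ is as in the statement. We put it in Coulomb gauge. With $B_x=B_{\varepsilon_0w(x)}(x)$, define
\[
[u]_{k,\ell}=\sup_x\sum_{i\le k}w(x)^{i+\ell-4/5}\nm{\nabla^iu}_{L^{10}(B_x)}.
\]
For $k\ge1$ this controls $\sup w^\ell|u|$. Let $u$ be a zero-form and $f=d_{A_t}^*d_{A_t}u$. Kato's inequality gives $\Delta|u|\le|f|$ weakly. By \eqref{eq:compare}, the Ricci curvature of $\bar\Omega_t$ is uniformly bounded. The diameter is bounded above and the volume is bounded below. So the scalar Green's function is $O(d(x,y)^{-6})$ uniformly in $t$ \cite{LY}, and
\[
|u(x)|\le c\nm{u}+c\int d(x,y)^{-6}|f(y)|\,dy\le c\nm{u}+c|\log t|\,[f]_{0,2}.
\]
In the last step we used H\"older's inequality on $B_x$, and $\int_{B_R}w^{-2}\le cR^6$ on each of the $O(|\log t|)$ dyadic annuli outside it. By \eqref{eq:rigidgap}, $\nm{u}^2\le c[f]_{0,2}\nm{u}_{C^0}$. These bounds and the interior estimates give
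\begin{equation}\label{eq:log}
[u]_{2,0}\le c|\log t|\,[d_{A_t}^*d_{A_t}u]_{0,2}.
\end{equation}

The gauge transformation $\exp u$ takes $A_t+a$ to $A_t+a'$, where $a'=a+d_{A_t}u+n(u)$ and $n(0)=0$. On the ball $[u]_{2,0}\le t^{\kappa/2}$, the map $n$ has Lipschitz constant at most $ct^{\kappa/2}$ from $[\,\cdot\,]_{2,0}$ to $[\,\cdot\,]_{1,1}$. Also $[a]_{1,1}\le ct^\kappa$. By \eqref{eq:log} and the contraction principle, this ball contains a $u$ with $d_{A_t}^*a'=0$. Then $w|a'|\le ct^{\kappa/2}$.

Finally, \eqref{eq:rigidgap}, \eqref{eq:almost} and Proposition \ref{prop:preglue} give
\[
\nm{a'/w}\le c\nm{La'}\le ct^2+ct^{\kappa/2}\nm{a'/w}.
\]
Hence $\nm{a'}\le ct^2$, which contradicts part 2 of Theorem \ref{thm:main}.
\end{proof}

\section{Examples}\label{sec:examples}

We now work on the main example. To specify gluing data, it suffices to give a $\Pi_P$-invariant bubble on one plane of each orbit and to check Definition \ref{def:data}(ii).

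Hypothesis (a) of the introduction, which is condition (iv) of \cite[Definition 4.6]{GPTW}, implies that $\rho(j_P)=1$ for all $\alpha$- and $\beta$-planes. These reflections include $\alpha$, $\beta$, the $\tau_i\alpha$ with $i\le4$, and the $\tau_i\beta$ with $i\ge5$. So (a) means that
\begin{equation}\label{eq:trivial}
\rho(\alpha)=\rho(\beta)=\rho(\tau_1)=\dots=\rho(\tau_8)=1 .
\end{equation}
The data of \cite{GPTW} are thus gluing data in our sense, with $H_P=\{1\}$ on the $\alpha$- and $\beta$-planes, and $A_t$ is the approximate solution used there.

\begin{remark}\label{rem:abelian}
Under \eqref{eq:trivial}, the signs \eqref{eq:signs} give $\dim\cH^2_\theta=\dim\g-\dim\g^\Pi$. So (a) and (d) force $\Ad\circ\rho$ to be trivial, and by Lemma \ref{lem:rigid} rigid bubbles are then abelian. The $SO(n)$-representations with $n\ge3$ listed in \cite[Section 7]{GPTW} have $\rho(\alpha)=\rho(\beta)=1$ but do not satisfy \eqref{eq:trivial}. Lemma \ref{lem:rigid} also shows that the $SO(3)$-bubbles induced by non-zero even powers of the basic line bundle, which appear there, are not rigid. We make no use of those examples.
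\end{remark}

\subsection{Cancelling the obstruction}

The next theorem contains part 1 of Theorem \ref{thm:obstructed}, by Lemma \ref{lem:criteria}. It puts no restriction on the bubbles along the $\alpha$-planes.

\begin{theorem}\label{thm:stabilise}
Consider gluing data on the singular planes such that $\rho(\Pi')=1$, $H_P=\{1\}$ for all $\beta$-planes, and $\cO_P=0$ for all $\gamma$- and $\delta$-planes. One can add finitely many orbits of planes $\{p\}\times\R^4$, with bubbles induced from charge one $SU(2)$-instantons, so that the new data are non-degenerate and balanced. If $\g$ is semisimple, this can be done so that the resulting instantons are irreducible.
\end{theorem}

\begin{proof}
Since $X_P$ is simply connected, the monodromy $\rho(j_P)$ of a bubble lies in the identity component $G^0$. The reflections generate $\Pi$, so $\Pi$ acts trivially on the centre of $\g$. By \eqref{eq:signs} and $\rho(\beta)=1$, it follows that
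\[
\cH^2_\theta\subset\langle e_1,e_2,e_3\rangle\otimes\g',\qquad\text{where }\g'=[\g,\g].
\]

Let $N$ be the space of the coordinates $x_1,\dots,x_4$. The kernel of the action of $\Pi$ on $N$ is $\Pi'$. Choose points $p_k\in N$ in distinct free orbits of $\Pi/\Pi'$, with first coordinate not in $\frac14\Z$. The planes $P_k=\{p_k\}\times\R^4$ and their images under $\Pi$ are mutually disjoint, and the only singular planes they meet are the $\beta$-planes. So we obtain an arrangement. Any bubble on $P_k$ is invariant under its stabiliser $\Pi'$, and it commutes with the trivial bubbles that it crosses.

By part 2 of Lemma \ref{lem:criteria} with $g=\beta$, we have $\cO_P=0$ for the new planes and for the $\alpha$-planes. By part 1, the spaces attached to the $\beta$-planes and to all crossings vanish. By \eqref{eq:balance}, a bubble on $P_k$ with moment $m$ adds $\ell(m)$ to the balancing vector, where $\langle\ell(m),\xi\rangle=\frac12\langle m,\xi|_N\rangle$. Restriction to $N$ is injective on $\cH^2_\theta$, so
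\[
\ell:\Lambda^2_+N^*\otimes\g'\to\cH^2_\theta
\]
is surjective.

Let $\mathcal C$ be the set of moments of the bubbles \eqref{eq:bpst}, for all scales, all rotations of $N$ and all homomorphisms $SU(2)\to G$. It is invariant under $SO(3)\times G^0$ and under positive scalars. For each simple ideal $\g_i$ it contains a non-zero element of the irreducible module $\Lambda^2_+N^*\otimes\g_i$. So $\mathcal C$ spans $\Lambda^2_+N^*\otimes\g'$. Every $SO(3)$-orbit has mean zero, so no non-zero linear functional is non-negative on $\mathcal C$. Hence every element of $\Lambda^2_+N^*\otimes\g'$ is a finite sum of elements of $\mathcal C$.

Let $\m_0$ be the balancing vector of the given data. Choose a finite spanning subset of $\mathcal C$, and then further elements, to obtain $m_1,\dots,m_n\in\mathcal C$ with $\m_0+\sum\ell(m_k)=0$. Put the corresponding bubbles on $P_1,\dots,P_n$. Multiplying the square of the $k$-th scale by $1+s_k$ gives a family with
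\[
\m(s)=\sum_ks_k\,\ell(m_k).
\]
This is a surjective linear map, so the new data are balanced and non-degenerate.

The Lie algebras of the holonomy groups of the new bubbles span $\g'$, because the $m_k$ span. If $\g=\g'$, the irreducibility criterion of Theorem \ref{thm:glue} applies.
\end{proof}

For $G=U(n)$, every $\rho$ with $\rho(\Pi')=1$ extends to data as in this theorem. Indeed, use the bubble \eqref{eq:abelian}, with $u$ equal to $i$ times the projection onto the $(-1)$-eigenspace of $\rho(j_P)$ and with $H_P=\exp(\R u)$. It is rigid and $\Pi_P$-invariant. So all these flat connections are limits of unobstructed instantons away from $Z$.

\subsection{Data that cannot be glued}

\begin{proof}[Proof of Theorem \ref{thm:obstructed}, part 2]
Let $u_1,u_2\in\mathfrak{so}(3)$ generate rotations at unit speed about two perpendicular axes. Define $\rho$ by \eqref{eq:trivial} and
\[
\rho(\gamma)=\exp(\pi u_1),\qquad\rho(\delta)=\exp(\pi u_2).
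\]
Then $\cH^0_\theta=0$. Also $\cH^1_\theta=0$, since $\alpha\beta$ acts on $\Lambda^1\otimes\g$ as $-1$. By \eqref{eq:signs}, $\xi=e_1\otimes u_1$ lies in $\cH^2_\theta$.

Let $P_1,P_2$ represent the two orbits of $\gamma$-planes. Let $\omega_{P_k}$ be the flat K\"ahler form with respect to which $X_{P_k}$ is the blow-up. Assume that $\omega_{P_1}$ is not orthogonal to $dx_{12}+dx_{56}$. This holds generically, and it holds for the standard complex coordinates $x_1+ix_2$, $x_5+ix_6$. On $P_k$ use the rigid bubble \eqref{eq:abelian} with $u=\epsilon_ku_1$, where $\epsilon_k=\pm1$. On representatives of the $\delta$-planes use $u=u_2$.

The $\delta$-planes do not contribute to $\langle\m,\xi\rangle$, because $u_2\perp u_1$. As $\xi$ is invariant, all planes of one orbit contribute equally. So $\langle\m,\xi\rangle$ is a positive multiple of
\[
\langle\epsilon_1\omega_{P_1}+\epsilon_2\omega_{P_2},\ dx_{12}+dx_{56}\rangle .
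\]
This is non-zero for a suitable choice of signs, and Proposition \ref{prop:none} applies.
\end{proof}

\subsection{Further examples with structure group SO(3)}

Let $u\in\mathfrak{so}(3)$ generate rotation at unit speed about some axis.

\paragraph{Non-rigid bubbles on eight strata.}
The action of $\Pi$ on the coordinate $x_4$ maps $\Pi$ onto the infinite dihedral group generated by $\alpha$ and $\tau_4$. For $\phi\in(0,\pi)$, let $\rho$ factor through this group, with $\rho(\tau_4)=\exp(\phi u)$ and with $\rho(\alpha)$ a half-turn about a perpendicular axis. Then $\theta$ is irreducible. It is not rigid, since $dx_4\otimes u$ is invariant. It is unobstructed by \eqref{eq:signs}, since $\beta,\gamma,\delta\in\ker\rho$.

On each of the four orbits of $\alpha$-planes choose an \emph{arbitrary} bubble with the required monodromy, which is a half-turn. On the $\beta$-planes use trivial bubbles. On the four orbits of $\gamma$- and $\delta$-planes use \eqref{eq:abelian}, with group $\exp(\R u)$ and generators $2k_1u,\dots,2k_4u$, for arbitrary $k_i\in\Z$. Lemma \ref{lem:criteria} applies with $g=\beta$ to the $\alpha$-planes, and with $\tau=\tau_4$ to the $\gamma$- and $\delta$-planes. So every choice gives irreducible unobstructed instantons, once $t$ is small enough for that choice. Hypotheses (a) and (c) fail, and (b) fails unless all $k_i$ vanish.

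\paragraph{Bubbles that cross.}
Let $\rho(\tau_4)=\rho(\tau_8)=\exp(\pi u)$, and let $\rho$ be trivial on the other generators. This defines a homomorphism, which factors through the action on $(x_4,x_8)$. We have $\g^\Lambda=\R u$, so $\theta$ is unobstructed by \eqref{eq:signs}. The $\alpha$-planes with $x_4\notin\Z$ and the $\beta$-planes with $x_8\notin\Z$ have monodromy $\exp(\pi u)$. Give them the rigid bubble \eqref{eq:abelian} with generator $u$, and give the other singular planes trivial bubbles.

Add the orbit of a generic plane $\{(x_3,x_4,x_7,x_8)=p\}$, with the bubble \eqref{eq:bpst} induced by the double cover $SU(2)\to SO(3)$. This plane crosses only $\gamma$-planes, and its stabiliser $\langle\gamma,\tau_1,\tau_2,\tau_5,\tau_6\rangle$ lies in $\ker\rho$. By Lemma \ref{lem:criteria}, with $g=\gamma$, the data are non-degenerate. We obtain irreducible unobstructed instantons whose curvature concentrates along both branches of a crossing of the singular set.

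\appendix

\section{Anti-self-dual instantons on the four-dimensional models}\label{app}

Let $X$ be $\R^4$ or Eguchi--Hanson space, at scale $t$, and put $w=t+r$. Let $V$ be a Hermitian bundle associated with a bubble, or with a family of bubbles, and let $D$ be the twisted Dirac operator.

\begin{lemma}\label{lem:4d}
The $L^2$-kernel $\cK(V)$ is finite-dimensional and consists of negative spinors. In a family it has constant dimension and varies continuously in $L^2$. It vanishes for the trivial connection. Let $\pr$ be the orthogonal projection onto it. For compactly supported $u$ and $\varepsilon\ge t$,
\begin{equation}\label{eq:concentration}
\nm{u}_{L^2(w\le\varepsilon)}\le\nm{\pr u}+c\,\varepsilon\nm{Du}+c\,(t/\varepsilon)^{1/2}\nm{u}.
\end{equation}
If $\cK(V)=0$, then
\begin{equation}\label{eq:hardy}
\nm{\nabla u}+\nm{u/w}\le c\nm{Du}.
\end{equation}
The constants are independent of $t$ and of small $s$.
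\end{lemma}

\begin{proof}
By scaling we may take $t=1$. Let $W_\lambda$ be the space of spinors with norm $\nm{w^{-\lambda-2}u}+\nm{w^{-\lambda-1}\nabla u}$. There are no homogeneous harmonic spinors on $\R^4\setminus0$ of degree in $(-3,0)$. By the theory of weighted spaces \cite{LM,Bar}, the operator $D:W_\lambda\to w^{\lambda+1}L^2$ is therefore Fredholm for $\lambda\in(-3,0)$. Its kernel is independent of $\lambda$ in this range, so it equals $\cK(V)$. Its cokernel is dual to the kernel at weight $-3-\lambda$.

On positive spinors, and on all spinors if the connection is trivial, we have $\nm{Du}=\nm{\nabla u}$ in $W_{-1}$. So the kernel vanishes in these cases. It follows that $D$ maps negative spinors onto positive ones. The kernels of a continuous family of surjective Fredholm operators vary continuously, which gives the statement about families. Taking $\lambda=-5/2$, we also find that $k\in\cK(V)$ satisfies
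\begin{equation}\label{eq:tail}
\nm{k}_{L^2(w>\varepsilon)}\le c\,\varepsilon^{-1/2}\nm{k}.
\end{equation}

Write $u=k+v$, where $k\in\cK(V)$ minimises $\nm{(u-k)/w}$. The Fredholm property at $\lambda=-1$ gives $\nm{\nabla v}+\nm{v/w}\le c\nm{Du}$. This proves \eqref{eq:hardy}, and it shows that $\nm{v}_{L^2(w\le\varepsilon)}\le c\,\varepsilon\nm{Du}$. Since $\cK(V)$ is finite-dimensional, $\nm{k}\le c\nm{k/w}\le c\nm{u}$, and so $\nm{v}\le c\nm{u}$. By \eqref{eq:tail},
\[
\nm{\pr v}\le\nm{v}_{L^2(w\le\varepsilon)}+c\,\varepsilon^{-1/2}\nm{u}.
\]
Now \eqref{eq:concentration} follows from $u=\pr u-\pr v+v$.
\end{proof}

\begin{lemma}\label{lem:rigid}
Let bubbles satisfying Definition \ref{def:data}(i) be given. After an equivariant change of framings, one can take $H_P$ to be the closure of the holonomy group of $A_P$. If $A_P$ is rigid, this group fixes every element of $\g$ that is fixed by $\rho(K_P)$, and it commutes with $H_Q$ for every $Q$ crossing $P$.
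\end{lemma}

\begin{proof}
Parallel transport from infinity along rays gives a canonical framing in which $a_P(\partial_r)=0$. It still satisfies \eqref{eq:decay} and equivariance. Parallel transport along great circles of the sphere of radius $R$ is $1+O(R^{-2})$. So all the frames lie in the closure of a single holonomy bundle, which gives the first claim. The groups $H_P$ are now connected, because the $X_P$ are simply connected.

Suppose that $A=A_P$ is rigid, and let $v\in\g$ be fixed by $\rho(K_P)$. Then $v_0=(1-\chi_P)v$ is a section of $\Ad E_P$ with $d_A^*d_Av_0=O(r^{-4})$. The operator $d_A^*d_A$ is invertible on weighted spaces of rate in $(-2,0)$, by \cite{LM,Bar} and the maximum principle. So there is a harmonic section $\hat v$ with $\nabla^k(\hat v-v_0)=O(r^{-1-k})$. The decaying one-form $d_A\hat v$ satisfies $d_A^*d_A\hat v=0$ and $d_A^+d_A\hat v=[F_A^+,\hat v]=0$. By rigidity it vanishes. Hence $H_P$ fixes $v$.

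If $Q$ crosses $P$, then $K_P$ acts trivially on $N_Q$ and commutes with $K_Q$. By equivariance, $\rho(K_P)$ commutes with the holonomy of $A_Q$. So the Lie algebra of $H_Q$ is fixed by $\rho(K_P)$, and therefore by $H_P$. As $H_Q$ is connected, the two groups commute.
\end{proof}

We use two classical bubbles. For a flat K\"ahler form $\omega\in\Lambda^2_+$ put $\vartheta_\omega=\omega(r\partial_r,\cdot)$. Since $d\vartheta_\omega=2\omega$, Stokes' theorem gives
\[
\int_{r=R}r^{-4}\vartheta_\omega\wedge\omega'=\pi^2\langle\omega,\omega'\rangle\qquad\text{for }\omega'\in\Lambda^2_+,
\]
which determines their moments.

Let $X_P$ be the Eguchi--Hanson space obtained by blowing up in the complex structure of $\omega_P$. For $u\in\g$ with $\exp(\pi u)=\rho(j_P)$, the basic $U(1)$-instanton \cite{GN} induces the bubble
\begin{equation}\label{eq:abelian}
a=\frac{\vartheta_{\omega_P}\otimes u}{r^2\sqrt{1+r^4}},\qquad m=\pi^2\,\omega_P\otimes u .
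\end{equation}
The space $\cK$ vanishes for the basic line bundle and for its dual \cite[Lemma 7.1]{KN}. So this bubble is rigid if the eigenvalues of $\operatorname{ad}u$ lie in $\{0,\pm i\}$.

On $\R^4$, the charge one $SU(2)$-instanton of scale $\lambda$, in singular gauge, is
\begin{equation}\label{eq:bpst}
a=\frac{\lambda^2}{r^2(r^2+\lambda^2)}\sum_{i=1}^3\vartheta_{\omega_i}\otimes u_i,\qquad m=\pi^2\lambda^2\sum_{i=1}^3\omega_i\otimes u_i,
\end{equation}
for a suitable basis $(u_i)$ of $\mathfrak{su}(2)$. As $\lambda$ varies, these connections form a family on a fixed framed bundle. A homomorphism $SU(2)\to G$ turns them into bubbles for $G$.

\begin{thebibliography}{99}

\bibitem{Bar} R.~Bartnik, \emph{The mass of an asymptotically flat manifold}, Comm. Pure Appl. Math. 39 (1986), 661--693.

\bibitem{Bre} S.~Brendle, \emph{Complex anti-self-dual instantons and Cayley submanifolds}, arXiv:math/0302094.

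\bibitem{CGT} J.~Cheeger, M.~Gromov and M.~Taylor, \emph{Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds}, J. Differential Geom. 17 (1982), 15--53.

\bibitem{Don} S.~K.~Donaldson, \emph{Connections, cohomology and the intersection forms of 4-manifolds}, J. Differential Geom. 24 (1986), 275--341.

\bibitem{DS} S.~K.~Donaldson and E.~Segal, \emph{Gauge theory in higher dimensions, II}, Surv. Differ. Geom. 16 (2011), 1--41.

\bibitem{DT} S.~K.~Donaldson and R.~P.~Thomas, \emph{Gauge theory in higher dimensions}, in: The Geometric Universe, Oxford University Press, 1998, 31--47.

\bibitem{GPTW} M.~Galdeano, D.~Platt, Y.~Tanaka and L.~Wang, \emph{Spin(7)-instantons on Joyce's first examples of compact Spin(7)-manifolds}, arXiv:2310.03451.

\bibitem{Gia} M.~Giaquinta, \emph{Multiple Integrals in the Calculus of Variations and Nonlinear Elliptic Systems}, Princeton University Press, 1983.

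\bibitem{GN} T.~Gocho and H.~Nakajima, \emph{Einstein--Hermitian connections on hyper-K\"ahler quotients}, J. Math. Soc. Japan 44 (1992), 43--51.

\bibitem{Gut} D.~Gutwein, \emph{A smooth family of $G_2$-instantons over a generalised Kummer construction}, arXiv:2507.00655.

\bibitem{HSU} H.~Hess, R.~Schrader and D.~A.~Uhlenbrock, \emph{Kato's inequality and the spectral distribution of Laplacians on compact Riemannian manifolds}, J. Differential Geom. 15 (1980), 27--37; and \emph{Domination of semigroups and generalization of Kato's inequality}, Duke Math. J. 44 (1977), 893--904.

\bibitem{J96} D.~D.~Joyce, \emph{Compact 8-manifolds with holonomy Spin(7)}, Invent. Math. 123 (1996), 507--552.

\bibitem{J00} D.~D.~Joyce, \emph{Compact Manifolds with Special Holonomy}, Oxford University Press, 2000.

\bibitem{KN} P.~B.~Kronheimer and H.~Nakajima, \emph{Yang--Mills instantons on ALE gravitational instantons}, Math. Ann. 288 (1990), 263--307.

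\bibitem{Lew} C.~Lewis, \emph{Spin(7) instantons}, D.Phil. thesis, University of Oxford, 1998.

\bibitem{LY} P.~Li and S.-T.~Yau, \emph{On the parabolic kernel of the Schr\"odinger operator}, Acta Math. 156 (1986), 153--201.

\bibitem{LM} R.~B.~Lockhart and R.~C.~McOwen, \emph{Elliptic differential operators on noncompact manifolds}, Ann. Scuola Norm. Sup. Pisa 12 (1985), 409--447.

\bibitem{Maj} V.~F.~Majewski, \emph{Dirac operators on orbifold resolutions: uniform elliptic theory}, arXiv:2503.08395.

\bibitem{P20} D.~Platt, \emph{Improved estimates for $G_2$-structures on the generalised Kummer construction}, arXiv:2011.00482.

\bibitem{P22} D.~Platt, \emph{$G_2$-instantons on resolutions of $G_2$-orbifolds}, arXiv:2208.10903.

\bibitem{Tan} Y.~Tanaka, \emph{A construction of Spin(7)-instantons}, Ann. Global Anal. Geom. 42 (2012), 495--521.

\bibitem{Tau} C.~H.~Taubes, \emph{Self-dual connections on 4-manifolds with indefinite intersection matrix}, J. Differential Geom. 19 (1984), 517--560.

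\bibitem{W13} T.~Walpuski, \emph{$G_2$-instantons on generalised Kummer constructions}, Geom. Topol. 17 (2013), 2345--2388.

\bibitem{Wth} T.~Walpuski, \emph{Gauge theory on $G_2$-manifolds}, Ph.D. thesis, Imperial College London, 2013.

\bibitem{W17} T.~Walpuski, \emph{Spin(7)-instantons, Cayley submanifolds, and Fueter sections}, Comm. Math. Phys. 352 (2017), 1--36.

\end{thebibliography}

\end{document}
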